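\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calo}{\widehat{\mathcal O}}
\newcommand{\id}{{\rm id}}

\title{Quantization of Pseudo Poisson Groupoids\\ without Properness or Invariant Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tang quantized the noncommutative Poisson structure $\Pi$ of a proper pseudo Poisson groupoid. We prove that every pseudo Poisson groupoid can be quantized, once $\Pi$ is corrected by an explicit cocycle whose class vanishes in the proper case. The correction cannot be omitted. We construct two symplectic actions of surface groups on $\R^4$: for the first $\Pi$ is not a Poisson structure, and for the second it is a Poisson structure with no quantization. Within differential cochains, we determine exactly when $\Pi$ is Poisson and, in the symplectic case, exactly when it can be quantized.
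\end{abstract}

\section{Introduction}

Block and Getzler \cite{BG} and Xu \cite{Xu} call a Hochschild 2-cocycle on an associative algebra a Poisson structure if its Gerstenhaber square is a coboundary. We use this notion in the following equivalent form.

\begin{dfn}\label{dfn:quant}
A Hochschild 2-cocycle $\Pi$ on a complex algebra $\cala$ {\bf extends modulo $\hbar^k$} if there are bilinear maps $m_j$ for which
\[
a\star b=ab+\hbar\,\Pi(a,b)+\hbar^2m_2(a,b)+\cdots
\]
is associative modulo $\hbar^k$. It is a {\bf Poisson structure} if it extends modulo $\hbar^3$. If $\star$ is associative on $\cala[[\hbar]]$, it is a {\bf quantization} of $\Pi$.
\end{dfn}

In \cite{Ta}, where our $\hbar$ is written $i\hbar$, Tang introduced pseudo Poisson groupoids. They include \'etale groupoids and transformation groupoids with an invariant Poisson bivector $\pi$ on the unit space. The bivector induces a 2-cocycle $\Pi$ on the groupoid algebra. Tang proved that $\Pi$ is Poisson and has a quantization if the groupoid is proper, or if it is symplectic with an invariant connection. Dolgushev's equivariant formality theorem \cite{Do} lets one work with an invariant connection in the Poisson case too. Most nonproper actions preserve no connection, and we ask what is true with no hypothesis on the groupoid.

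In Section 2, we choose any torsion-free connection $\nabla$ on the unit space, put $\theta_g=g\nabla-\nabla$, and form the groupoid 2-cocycle
\begin{equation}\label{eq:kappa}
\kappa_{g,h}=-\frac1{24}\,\pi^{ij}\,(\theta_g)^l_{ik}\,(g\theta_h)^k_{jl}.
\end{equation}
We write $\Pi_\kappa$ for the sum of $\Pi$ and the convolution weighted by $\kappa$. In Section 3, we prove three results.
\begin{enumerate}
\item For every pseudo Poisson groupoid, $\Pi_\kappa$ is a Poisson structure and has a quantization (Theorem \ref{thm:exist}). We need neither properness, nor an invariant connection, nor regularity of $\pi$, nor the transversal Haar system assumed in \cite{Ta}.
\item Within differential cochains, $\Pi$ is Poisson if and only if the cocycle of Hamiltonian vector fields $X_\kappa$ is a coboundary. In the symplectic case, $\Pi$ has a differential quantization if and only if $\kappa$ lifts to a de Rham cocycle of the groupoid, and this is already decided modulo $\hbar^5$ (Theorem \ref{thm:crit}).
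\item Both conditions can fail, and then arbitrary bilinear maps need not help. For one symplectic action of a surface group on $\R^4$, $\Pi$ is not Poisson. For another, $\Pi$ is Poisson but has no quantization (Theorem \ref{thm:ex}).
\end{enumerate}
Thus Tang's theorem is false if properness is simply deleted, even if one assumes that $\Pi$ is Poisson, and it becomes true after the correction (\ref{eq:kappa}). For degenerate $\pi$, we obtain a necessary condition and a sufficient condition for $\Pi$ itself to have a differential quantization, but not a single criterion.

Deformations without invariant connections have been studied before. Kontsevich \cite{K2} sketched a canonical quantization of a Poisson manifold as an algebroid whose objects are connections. This is the idea behind 3.1, and for \'etale groupoids the existence of some deformation can be deduced from it. In the symplectic \'etale case such deformations appear in the work of Tang and Yao \cite{TY} and of Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT}. The latter authors point out the role of the first Rozansky--Witten class \cite{K3}, of which $[\kappa]$ is the Poisson version. Gao \cite{Ga} treats symplectic Lie algebra actions. The shape of (\ref{eq:kappa}) is also predicted by the Todd class in the formality theorem of Liao, Sti\'enon and Xu \cite{LSX} for Lie algebra actions, and Bordemann \cite{Bo} found related obstructions for modules. What we add is the existence theorem for all pseudo Poisson groupoids with control of the first order term, the two exact criteria, and the counterexamples. To our knowledge these are new.

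\section{Noncommutative Poisson structures of a groupoid}

In this section, we recall the setting of \cite{Ta} and define the cocycles to be quantized. Functions and cochains are complex valued.

\subsection{Pseudo Poisson groupoid}

Let $\calg\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$, so that $gh$ is defined when $s(g)=t(h)$. The manifold $M$ is Hausdorff and paracompact, but $\calg$ need not be Hausdorff.

An {\em \'etalification} is a foliation $\calf$ of $\calg$ which is complementary to the fibers of $s$ and of $t$, tangent to the units, and multiplicative. It induces a foliation of the space $\calg^{(k)}$ of composable $k$-tuples, whose leaves map locally diffeomorphically to $M$ by $(g_1,\dots,g_k)\mapsto t(g_1)$. Multiplicativity means that the product $\calg^{(2)}\to\calg$ sends leaves to leaves.

The leaf through $g$ defines a germ of diffeomorphism from $s(g)$ to $t(g)$, and these germs compose as the arrows do. We write $gf$, $g\nabla$, and so on, for push-forward by this germ. A {\em pseudo Poisson groupoid} is a triple $(\calg,\calf,\pi)$, where $\pi$ is a Poisson bivector on $M$ invariant under all these germs. It is {\em pseudo symplectic} if $\pi$ is nondegenerate. We put $\{f,f'\}=\pi^{ij}\partial_if\,\partial_jf'$ and $X_f=\{f,\cdot\}$.

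Let $V$ be a bundle of tensors or of polydifferential operators on $M$, and let $C^k(V)$ be the space of smooth sections of its pullback to $\calg^{(k)}$. By restriction to leaves, $\Phi\in C^k(V)$ is the same as a smooth family of germs $\Phi_{g_1,\dots,g_k}$ of sections of $V$ at $t(g_1)$, locally constant along the leaves. Natural operations such as $d$ act on these germs. They commute with the groupoid differential $\delta$, which in low degrees is
\begin{gather*}
(\delta B)_g=gB-B,\qquad (\delta\beta)_{g,h}=g\beta_h-\beta_{gh}+\beta_g,\\
(\delta\lambda)_{g,h,l}=g\lambda_{h,l}-\lambda_{gh,l}+\lambda_{g,hl}-\lambda_{g,h}.
\end{gather*}
We denote the cohomology by $H^k(\calg,V)$, omitting $V$ for functions.

\subsection{Groupoid algebra}

Use foliated charts $(x,z)$ on $\calg$ in which $x=t$ and the leaves are $z=\text{const}$. Then $s(x,z)=\phi_z^{-1}(x)$ for local diffeomorphisms $\phi_z$. The product of $(x,z)$ and $(\phi_z^{-1}x,z')$ is $(x,\mu(z,z'))$, where $\mu$ is a submersion independent of $x$.

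Let $\cala$ be the space of smooth compactly supported densities $a(x,z)|dz|$ along the $t$-fibers. In the non-Hausdorff case, compact supports are understood as in \cite{CM,Ta}, so that operations are defined chart by chart. A cochain $\Phi$ on $\calg^{(2)}$ with values in bidifferential operators defines
\[
\widehat\Phi(a,b)=\mu_*\Big(\Phi_{z,z'}\big(a(\cdot,z),\,b(\phi_z^{-1}\cdot,z')\big)\,|dz|\,|dz'|\Big),
\]
where $\mu_*$ is integration over the fibers of the product. This is independent of charts, since the Jacobian of a change of $z$ does not depend on $x$. In the same way, a cochain on $\calg^{(k)}$ with values in $k$-differential operators defines a $k$-linear map. We call these maps {\bf differential}. An extension or a quantization is called differential if all the $m_j$ are.

The pointwise product $\Phi(f,f')=ff'$ gives the convolution on $\cala$, and $\Phi=\{\ ,\ \}$ gives $\Pi$. Dividing by a Haar system identifies $\cala$ with the usual groupoid algebra $C_c^\infty(\calg)$. If the Haar system is transversal, that is, independent of $x$, then $\Pi$ becomes the cocycle of \cite{Ta}.

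\begin{lem}\label{lem:fam}
Let $m$ be a formal series of bidifferential cochains on $\calg^{(2)}$. Then $\widehat m$ is associative, to all orders or modulo $\hbar^k$, if and only if
\begin{equation}\label{eq:assoc}
m_{gh,l}\big(m_{g,h}(f,f'),f''\big)=m_{g,hl}\big(f,(gm_{h,l})(f',f'')\big)
\end{equation}
holds to the same order for all composable $g,h,l$ and all germs at $t(g)$.
\end{lem}
\pf Since $\mu$ is independent of $x$, integration over its fibers commutes with differential operators in $x$. By Fubini's theorem, the associator of $\widehat m$ is $\widehat\Psi$, where $\Psi$ is the difference of the two sides of (\ref{eq:assoc}). If $\widehat\Psi=0$, apply it to elements $f_i(x)\rho_i(z)|dz|$ with small supports, integrate over the $t$-fibers, and let the $\rho_i$ tend to Dirac measures. This gives $\Psi=0$. $\Box$

\subsection{The corrected cocycle}

Scalar 2-cocycles $c$ will always be normalized, meaning that $c_{g,h}=0$ if $g$ or $h$ is a unit. We define $\Pi_c=\widehat\Phi$ by
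\[
\Phi_{g,h}(f,f')=\{f,f'\}+c_{g,h}ff'.
\]
It is a Hochschild cocycle by Lemma \ref{lem:fam}, and $\Pi_0=\Pi$.

Fix a torsion-free connection $\nabla$ on $M$. The Atiyah cocycle $\theta_g=g\nabla-\nabla$ lies in $C^1(S^2T^*M\otimes TM)$, and its class is independent of $\nabla$. Formula (\ref{eq:kappa}) contracts its cup square with the invariant tensor $\pi$. Hence $\kappa$ is a normalized 2-cocycle, and $[\kappa]\in H^2(\calg)$ depends only on $(\calg,\calf,\pi)$.

\begin{dfn}
A scalar 2-cocycle $\lambda$ is {\bf liftable} if there are $\beta\in C^1(T^*M)$ and $B\in\Omega^2(M)$ with
\begin{equation}\label{eq:lift}
\delta\beta=d\lambda,\qquad \delta B=d\beta,\qquad dB=0.
\end{equation}
\end{dfn}

A coboundary $\delta\nu$ is liftable, with $\beta=d\nu$ and $B=0$. For an action of a discrete group $\Gamma$, liftability says that $[\lambda]$ comes from the equivariant cohomology $H^2_\Gamma(M,\C)$.

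\section{Quantization of a pseudo Poisson groupoid}

We construct the star product in 3.1 and find the obstructions in 3.2. In 3.3, we realize them on transformation groupoids.

\subsection{Quantization}

\begin{thm}\label{thm:exist}
For every pseudo Poisson groupoid, $\Pi_\kappa$ has a differential quantization. More generally, so does $\Pi_{\kappa+\lambda}$ for every liftable $\lambda$.
\end{thm}

The proof has five steps. We carry out the construction of Fedosov \cite{Fe} and of Cattaneo, Felder and Tomassini \cite{CFT} over a whole simplex of connections.

\medskip\noindent{\bf Step 1. Local formulas.}
Kontsevich \cite{K1} constructs an $L_\infty$-morphism $(U_k)$ from polyvector fields to polydifferential operators in variables $y^1,\dots,y^n$. We use the following properties, which are recalled in \cite[Section 3]{CFT}.
\begin{itemize}
\item $U_1$ is the Hochschild--Kostant--Rosenberg map.
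\item Each $U_k$ is a universal linear combination of operators attached to directed graphs without loops or repeated arrows. In particular it is equivariant under affine maps.
\item For $k\ge2$, $U_k$ vanishes if all its arguments are vector fields, or if one argument is a linear vector field.
\item The resulting star product has unit $1$, and is the Moyal product when $\pi$ is constant.
\end{itemize}
We scale $\hbar$ so that this product is $f\circ f'=ff'+\hbar\{f,f'\}+O(\hbar^2)$.

Let $\pi$ now be a family of formal Poisson structures in $y$, parametrized by a manifold $K$. Let $\xi$ be a 1-form on $K$ with values in formal vector fields, such that the connection $D_0=d+\xi$ is flat and preserves $\pi$. Then $\xi+\hbar\pi$ is a Maurer--Cartan element in the polyvector valued forms on $K$, and its image under $(U_k)$ is again one. The components of the image in form degrees $0,1,2$ give the fiberwise product $\circ$, a connection $D=d+A(\xi)$, and a 2-form $F$. With the appropriate sign for $F$, the Maurer--Cartan equation says that
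\begin{equation}\label{eq:cft}
D\text{ is a derivation of }\circ,\qquad D^2=[F,\cdot]_\circ,\qquad DF=0
\end{equation}
(compare \cite[Proposition 4.2]{CFT}). By the properties above, the triple $(\circ,D,F)$ is covariant under linear changes of $y$ depending on the point of $K$.

\begin{lem}\label{lem:F}
We have $D=D_0+O(\hbar^2)$ and $F=\hbar F'+O(\hbar^2)$, where
\[
F'(u,v)=-\frac1{12}\,\pi^{ij}\,\partial_i\partial_k\xi_u^l\;\partial_j\partial_l\xi_v^k
\]
for tangent vectors $u,v$ of $K$.
\end{lem}
\pf By translation equivariance, $U_k$ with $k\ge2$ vanishes when one argument is an affine vector field. To evaluate it at a point, we may therefore subtract from each vector field its 1-jet there. So we may discard all graphs in which some vector field receives fewer than two arrows.

No graph is left for $U_2(\xi,\pi)$, which proves the first claim. One graph is left for $U_3(\xi_u,\xi_v,\pi)$: the arrows of $\pi$ end at $\xi_u$ and $\xi_v$, and these two point at each other. This gives the formula, with a universal constant $w$ in place of $-1/12$.

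To find $w$, take $\pi$ constant and symplectic, and write $\circ=\sum\hbar^kP_k/k!$. No arrow can end at $\pi$, so the $\hbar^2$ term of $A(X_f)$ is a multiple of $P_3(f,\cdot)$. Both $A(X_f)$ and
\[
\frac1{2\hbar}[f,\cdot]_\circ=X_f+\frac{\hbar^2}6P_3(f,\cdot)+O(\hbar^4)
\]
are derivations of $\circ$, while $P_3(f,\cdot)$ is in general not a vector field. Hence they agree modulo $\hbar^3$.

Take the flat connection on $K=\R^2$ given by the Maurer--Cartan form of $e^{t_1X_f}e^{t_2X_{f'}}$, so that $\xi_u=X_f$ and $\xi_v=X_{f'}$ at the origin. By (\ref{eq:cft}) and the Jacobi identity, modulo $\hbar^3$,
\[
2\hbar^2X_{F'(u,v)}=[A(X_f),A(X_{f'})]-A(X_{\{f,f'\}})=\frac{\hbar^2}6X_{P_3(f,f')}.
\]
On the other hand, substituting $X_f^l=\pi^{al}\partial_af$ gives $F'(u,v)=-wP_3(f,f')$. Thus $w=-1/12$. $\Box$

\medskip\noindent{\bf Step 2. The bundle over a simplex.}
Choose $\beta$ and $B$ as in (\ref{eq:lift}). Given $(g_1,\dots,g_k)\in\calg^{(k)}$, put $g_{ij}=g_{i+1}\cdots g_j$, with $g_{00}$ the unit. On a neighborhood $U$ of $t(g_1)$, define
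\[
\nabla_i=g_{0i}\nabla,\quad B_i=g_{0i}B,\quad \beta_{ij}=g_{0i}\beta_{g_{ij}},\quad \lambda_{ijl}=g_{0i}\lambda_{g_{ij},g_{jl}}
\]
for indices $i<j<l$ between $0$ and $k$. Then
\begin{equation}\label{eq:data}
dB_i=0,\qquad d\beta_{ij}=B_j-B_i,\qquad d\lambda_{ijl}=\beta_{ij}+\beta_{jl}-\beta_{il}.
\end{equation}

Let $\Delta$ be the simplex with vertices $0,\dots,k$, and put $\nabla^p=\sum p_i\nabla_i$ for $p\in\Delta$. Let $E$ be the bundle on $U\times\Delta$ whose fiber at $(x,p)$ consists of formal power series in $y\in T_xM$. The exponential map of $\nabla^p$ identifies $E$ with the pullback of the bundle of infinite jets of functions on $U$. Thus $E$ has a fiberwise Poisson bracket and a flat connection $D_0$ preserving it, namely the sum of the canonical connection on jets and $d_\Delta$. The $D_0$-parallel sections are the Taylor series $\tilde f$ of $f(\exp^p_xy)$, for $f\in C^\infty(U)$. Step 1 provides $(\circ,D,F)$ on $E[[\hbar]]$.

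Let $\sigma$ be evaluation at $y=0$, and let $\sigma_i$ be $\sigma$ followed by restriction to $U\times\{i\}$. Call an $E$-valued 1-form $\gamma$ {\em $i$-normalized} if it vanishes along all segments in $\{x\}\times\Delta$ issuing from the vertex $i$, and $y^a\gamma(\partial/\partial x^a)=0$ on $U\times\{i\}$.

\begin{lem}\label{lem:prim}
Every $D_0$-closed 2-form has a unique $i$-normalized primitive. Every $D_0$-closed 1-form has a unique primitive $\psi$ with prescribed $\sigma_i\psi$.
\end{lem}
\pf On $U\times\{i\}$, $D_0$ is $-dx^a\wedge\partial/\partial y^a$ plus terms which do not lower the degree in $y$. The anticommutator of $dx^a\wedge\partial/\partial y^a$ and $y^a\iota_{\partial/\partial x^a}$ is the total degree in $y$ and $dx$. So both statements hold on $U\times\{i\}$, by Fedosov's recursion on the degree in $y$.

Identify $E$ with the jet bundle, and let $I$ be integration along the segments from $i$. Then $D_0I+ID_0=1-e_i^*$, where $e_i(x,p)=(x,i)$. Given a closed form $\rho$, add to $I\rho$ the pullback of the solution on $U\times\{i\}$. This is a solution. Conversely, $I$ kills every solution, so the homotopy formula shows that every solution has this form. $\Box$

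\medskip\noindent{\bf Step 3. Flat connections.}
For each $i$ there is a unique $i$-normalized 1-form $\gamma_i=\hbar\gamma_i'+O(\hbar^2)$ with
\begin{equation}\label{eq:gamma}
F+D\gamma_i+\gamma_i\circ\gamma_i=\hbar B_i.
\end{equation}
Indeed, for any $\gamma_i=O(\hbar)$, the difference $\Omega$ of the two sides satisfies $D\Omega+[\gamma_i,\Omega]_\circ=0$ by (\ref{eq:cft}). So the leading coefficient of $\Omega$ is $D_0$-closed, and Lemma \ref{lem:prim} determines the coefficients of $\gamma_i$ one after another.

For $i<j$, define a connection on $E[[\hbar]]$ by
\[
D_{ij}\psi=D\psi+\gamma_i\circ\psi-\psi\circ\gamma_j+\hbar\beta_{ij}\psi.
\]
Its curvature is $\hbar(B_i-B_j+d\beta_{ij})=0$, and $D_{ij}=D_0+O(\hbar)$. By Lemma \ref{lem:prim} and induction on the order in $\hbar$, the map $\sigma_i$ is a bijection from $\ker D_{ij}$ to $C^\infty(U)[[\hbar]]$. Let $Q_{ij}$ be its inverse.

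\medskip\noindent{\bf Step 4. The product.}
For $i<j<l$, put
\[
m_{ijl}(f,f')=\sigma_i\big(e^{\hbar\lambda_{ijl}}\,Q_{ij}f\circ Q_{jl}f'\big),
\]
where the exponential is a scalar on each fiber. By the Leibniz rule and (\ref{eq:data}), the section in parentheses lies in $\ker D_{il}$. Therefore
\begin{equation}\label{eq:Q}
Q_{il}\,m_{ijl}(f,f')=e^{\hbar\lambda_{ijl}}\,Q_{ij}f\circ Q_{jl}f'.
\end{equation}
By uniqueness, $\gamma_i$ and $Q_{ij}$ are compatible with local Poisson diffeomorphisms, and with restriction to faces of $\Delta$ containing their indices. So $m_{ijl}$ can be computed on the triangle with vertices $i,j,l$.

In coordinates, each Taylor coefficient in $y$ and $\hbar$ is obtained by finitely many algebraic operations, differentiations, and integrations of polynomials on $\Delta$. Hence each coefficient of $m_{ijl}$ is a bidifferential operator, polynomial in the jets of $\pi$ and of the data of Step 2. Taking $k=2$ and $(g_1,g_2)=(g,h)$, we obtain a smooth cochain $m_{g,h}=m_{012}$.

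Now take $k=3$. By (\ref{eq:Q}), $Q_{03}$ sends the two sides of (\ref{eq:assoc}) to $Q_{01}f\circ Q_{12}f'\circ Q_{23}f''$ multiplied by $e^{\hbar(\lambda_{012}+\lambda_{023})}$ and by $e^{\hbar(\lambda_{123}+\lambda_{013})}$, respectively. These agree because $\delta\lambda=0$. By Lemma \ref{lem:fam}, $\widehat m$ is associative.

\medskip\noindent{\bf Step 5. The first order term.}
By (\ref{eq:gamma}), $D_0\gamma_i'=B_i-F'$. Since $D=D_0+O(\hbar^2)$, we have $Q_{ij}f=(1+\hbar u_{ij})\tilde f+O(\hbar^2)$, where
\[
D_0u_{ij}=\gamma_j'-\gamma_i'-\beta_{ij},\qquad\sigma_iu_{ij}=0.
\]
It follows that
\[
m_{012}(f,f')=ff'+\hbar\{f,f'\}+\hbar(\lambda_{012}+\sigma_0u_{12})ff'+O(\hbar^2).
\]

Restrict to $\{x\}\times\Delta$. Recall that $\exp_xy=x+y-\frac12\Gamma(y,y)+O(y^3)$ in terms of Christoffel symbols. So if a tangent vector $v$ of $\Delta$ changes $\nabla^p$ by the tensor $S$, then $\xi_v^l=\frac12S^l_{ik}y^iy^k+O(y^3)$. In particular $\sigma D_0=d_\Delta\sigma$ on $\{x\}\times\Delta$. The forms $B_i$ and $\beta_{ij}$ vanish there, and $\gamma_i'$ vanishes along the edges through $i$. By Stokes' theorem,
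\[
\sigma_0u_{12}=\int_1^0\sigma(\gamma_2'-\gamma_1')=-\int_{\partial\Delta}\sigma\gamma_2'=\int_\Delta\sigma F'.
\]
By Lemma \ref{lem:F}, $\sigma F'$ is a constant form on $\Delta$. Its integral is half its value on the edge vectors $\nabla_1-\nabla_0=\theta_g$ and $\nabla_2-\nabla_1=g\theta_h$, which is $\kappa_{g,h}$. So $\widehat m$ quantizes $\Pi_{\kappa+\lambda}$, and Theorem \ref{thm:exist} is proved. $\Box$

\begin{cor}
If $\kappa$ is liftable, in particular if $[\kappa]=0$, then $\Pi$ has a differential quantization.
\end{cor}
\pf Take $\lambda=-\kappa$. $\Box$

\begin{rmk}
An invariant connection can be made torsion-free, and then $\kappa=0$. A proper groupoid has $H^2(\calg)=0$ by \cite{Cr}. So the corollary contains both existence theorems for formal quantizations in \cite{Ta}. It also covers every Poisson action of $\Z$ or of a free group, since these groups have no cohomology in degree two.
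\end{rmk}

\subsection{Obstructions}

Tang suggested in \cite{Ta} that if $\Pi$ is Poisson, then some generalized invariant connection should exist. The case $c=0$ of the next theorem gives the precise condition for differential cochains.

\begin{thm}\label{thm:crit}
Let $c$ be a scalar 2-cocycle on a pseudo Poisson groupoid, and put $\lambda=c-\kappa$.
\begin{enumerate}
\item $\Pi_c$ has a differential extension modulo $\hbar^3$ if and only if $[X_\lambda]=0$ in $H^2(\calg,TM)$.
\item If $\pi$ is symplectic, the following are equivalent: $\Pi_c$ has a differential quantization; $\Pi_c$ has a differential extension modulo $\hbar^5$; $\lambda$ is liftable.
\end{enumerate}
\end{thm}

We prove necessity in a form which also applies to the following {\em formal case}. A discrete group acts on $(M,\pi)$ and fixes a point $o$, germs are replaced by the ring $\calo$ of formal power series at $o$, and the $m_{g,h}$ are series of arbitrary $\C$-bilinear maps on $\calo$.

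We need three facts about the Hochschild differential $\partial$: 1-cocycles are vector fields, skew 2-cocycles are bivector fields, and symmetric 2-cocycles are coboundaries. For differential cochains these are part of the Hochschild--Kostant--Rosenberg theorem. For $\calo$, every derivation is adically continuous and a skew cocycle is a biderivation, which gives the first two. A symmetric cocycle defines a commutative square-zero extension of $\calo$ by $\calo$. This is a complete Noetherian local $\C$-algebra, so lifting the variables splits the extension. This gives the third.

\begin{lem}\label{lem:obs}
Suppose that $m'_{g,h}(f,f')=ff'+\hbar(\{f,f'\}+c_{g,h}ff')+\cdots$ satisfies (\ref{eq:assoc}) modulo $\hbar^k$, and put $\lambda=c-\kappa$.
\begin{enumerate}
\item If $k\ge3$, there is $Y\in C^1(TM)$ with $\delta Y=2X_\lambda$.
\item If $k\ge4$ and $\pi$ is symplectic, there are $\beta,B$ with $\delta\beta=d\lambda$ and $\delta B=d\beta$. If $k\ge5$, one can take $dB=0$.
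\end{enumerate}
In the formal case, the same holds with formal $Y$, $\beta$ and $B$.
\end{lem}
\pf We compare $m'$ with the quantization $m$ of $\Pi_\kappa$ from Theorem \ref{thm:exist}. Each object defined below for $m$ has a primed counterpart, with $c$ in place of $\kappa$.

Over the units, $m$ is a product $\star=\sum\hbar^j\mu_j$ on $M$. Write its commutator as $\sum\hbar^jb_j$, so that $b_1=2\{\ ,\ \}$. For a 2-cochain $\phi$, put $\phi^-(f,f')=\phi(f,f')-\phi(f',f)$. Then
\[
\partial\phi^-(f,f',f'')=\partial\phi(f,f',f'')+\partial\phi(f'',f',f).
\]
The Gerstenhaber bracket of two skew 2-cochains changes sign when its arguments are reversed. Hence:
\begin{quote}
$(*)$ If $\partial\phi$ is a linear combination of brackets of skew 2-cochains, then $\phi^-$ is a bivector field.
\end{quote}
In particular, $b_2=\mu_2^-$ is a bivector field.

Regard germs at $t(g)$ as elements of degree $g$, and multiply elements $f,f'$ of degrees $g,h$ by $m_{g,h}(f,gf')$. Let $u_g$ be the constant $1$ in degree $g$. For $f$ of unit degree, normalization of the cocycle gives $fu_g=f+O(\hbar^2)$ and $u_gf=gf+O(\hbar^2)$. So we can define $\alpha_g$ and $v_{g,h}$ by
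\[
u_gf=\alpha_g(f)u_g,\qquad u_gu_h=v_{g,h}u_{gh},
\]
and they have the form $\alpha_g=(1+\hbar^2S_g+\cdots)g$ and $v_{g,h}=1+\hbar\kappa_{g,h}+\cdots$. By associativity, $\alpha_g$ preserves $\star$, and $\alpha_g\alpha_h(f)\star v_{g,h}=v_{g,h}\star\alpha_{gh}(f)$. Since $b_2(1,f)=0$, the terms of order $\hbar^2$ read
\begin{equation}\label{eq:S}
\partial S_g=g\mu_2-\mu_2,\qquad \delta S=2X_\kappa.
\end{equation}
As $\partial S_g$ is symmetric, $b_2$ is invariant. So is $b_2'$.

The difference $\mu_2'-\mu_2$ is a Hochschild cocycle, and its symmetric part is a coboundary. Transporting $\star'$, $\alpha'$ and $v'$ by an operator $1+\hbar^2L$ preserves the relations above. We may thus assume that $\mu_2'-\mu_2$ is the invariant bivector field $\frac12(b_2'-b_2)$. Put $Y=S'-S$. By (\ref{eq:S}), $\partial Y_g=0$ and $\delta Y=2X_\lambda$. This proves 1.

Let $k\ge4$. Then $\partial(\mu_3'-\mu_3)$ is, up to sign, the bracket of $\mu_1$ and $\mu_2'-\mu_2$. By $(*)$, $R=b_3'-b_3$ is a bivector field. Since $\alpha_g$ preserves commutators, at order $\hbar^3$ we have
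\[
S_gb_1(f,f')-b_1(S_gf,f')-b_1(f,S_gf')=(b_3-gb_3)(f,f').
\]
Subtracting this from its primed version gives
\begin{equation}\label{eq:R}
2{\mathcal L}_Y\pi+\delta R=0.
\end{equation}
For symplectic $\pi$, the map $df\mapsto X_f$ extends to an equivariant isomorphism $\pi^\sharp$ from forms to polyvector fields, carrying $d$ to $\pm[\pi,\cdot]$. Define $\beta$ by $Y=2\pi^\sharp\beta$. Then $\delta\beta=d\lambda$, and (\ref{eq:R}) gives $\delta B=d\beta$ for a constant multiple $B$ of $(\pi^\sharp)^{-1}R$.

Let $k\ge5$. The Jacobi identity at orders $\hbar^3$ and $\hbar^4$ gives
\[
[b_1,b_2]=0,\qquad [b_1,b_3]+\tfrac12[b_2,b_2]=0.
\]
Here we use the Nijenhuis--Richardson bracket, which restricts to the Schouten bracket. The first equation says that the inverse $\omega_0+\epsilon\omega_1$ of $b_1+\epsilon b_2$ modulo $\epsilon^2$ is closed. This form is invariant, so its full inverse $b_1+\epsilon b_2+\epsilon^2q+\cdots$ is an invariant formal Poisson structure. Hence $q$ is invariant and $[b_1,b_3-q]=0$. Replace $R$ by $R-q'+q$. Then (\ref{eq:R}) still holds and $[\pi,R]=0$, that is, $dB=0$. $\Box$

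\medskip\noindent{\bf Proof of Theorem \ref{thm:crit}.}
Part 2 and the necessity in part 1 follow from Theorem \ref{thm:exist} and Lemmas \ref{lem:fam} and \ref{lem:obs}. For the sufficiency in part 1, let $m$ quantize $\Pi_\kappa$, let $Y\in C^1(TM)$, and put
\[
m'_{g,h}(f,f')=e^{\hbar\lambda_{g,h}}m_{g,h}(f,f')+\hbar^2\big(\{ff',\lambda_{g,h}\}+f\,Y_gf'\big).
\]
Write $\Lambda=\lambda_{g,h}+\lambda_{gh,l}=g\lambda_{h,l}+\lambda_{g,hl}$. Modulo $\hbar^3$, each side of (\ref{eq:assoc}) for $m'$ is the sum of three terms. The first is $e^{\hbar\Lambda}$ times the same side for $m$. The second is $\hbar^2(\{ff'f'',\Lambda\}+f(Y_gf')f'')$. The third is $\hbar^2ff'$ times
\[
2\{\lambda_{g,h},f''\}+Y_{gh}f''\ \text{ on the left},\qquad (Y_g+gY_h)f''\ \text{ on the right}.
\]
So $m'$ is associative modulo $\hbar^3$ when $\delta Y=2X_\lambda$. $\Box$

\subsection{Examples: transformation groupoids}

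Let $\Gamma_k$ be the fundamental group of the closed oriented surface of genus $k$. For an action of $\Gamma_k$ on $M$, the groupoid algebra is the crossed product $\cala=\bigoplus_gC_c^\infty(M)u_g$. In the next theorem, extensions are meant in the sense of Definition \ref{dfn:quant}, with no locality or continuity assumption.

\begin{thm}\label{thm:ex}
There is a symplectic form on $\R^4$ with the following properties.
\begin{enumerate}
\item For some symplectic action of $\Gamma_5$, the cocycle $\Pi_{\tau\kappa}$ with $\tau\in\C$ is a Poisson structure only for $\tau=1$. In particular, $\Pi$ is not a Poisson structure.
\item For some symplectic action of $\Gamma_6$, the cocycle $\Pi$ is a Poisson structure but does not extend modulo $\hbar^4$.
\end{enumerate}
\end{thm}

We first reduce arbitrary extensions to the formal case of Lemma \ref{lem:obs}. Then we construct a relation among area preserving maps of the plane, and use it to define the actions. A function is called {\em flat} at a point if its Taylor series there is zero.

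\subsubsection{Reduction to a fixed point}

\begin{lem}\label{lem:formal}
Let a discrete group $\Gamma$ act on $(M,\pi)$ and fix a point $o$. If $\Pi_c$ extends modulo $\hbar^k$, where $k=3$ or $4$, then the hypothesis of Lemma \ref{lem:obs} holds in the formal case.
\end{lem}
\pf Let $J\subset\cala$ be the ideal of elements whose coefficients are flat at $o$. By Borel's theorem, $\cala/J=\calo\rtimes\Gamma$.

Finitely many flat functions are divisible, with flat quotients, by one flat function which is positive away from $o$ \cite[Lemme V.2.4]{To}. After a cutoff, finitely many $a_i\in J$ can therefore be written $a_i=\psi a_i'$ with $\psi,a_i'\in J$, where $\psi$ is a function with no zero other than $o$ on the supports of the coefficients of the $a_i'$. In particular $J=J^2$, and $\sum a_ib_i=0$ implies $\sum a_i'b_i=0$.

Say that a bilinear map preserves $J$ if it sends $J\times\cala$ and $\cala\times J$ into $J$. The product $m_0$ and $m_1=\Pi_c$ do so. Suppose that $m_0,\dots,m_{j-1}$ do, where $2\le j<k$, and let $\phi$ be $m_j$ followed by the projection to $\cala/J$. By associativity, $\partial\phi$ vanishes if one of its arguments is in $J$. Hence $\phi(ab,e)=\phi(a,be)$ for $a,b,e\in J$. If $a_i,b_i\in J$ and $\sum a_ib_i=0$, it follows that
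\[
\sum\phi(a_i,b_i)=\phi\Big(\psi,\sum a_i'b_i\Big)=0.
\]
So on $J\times J$ we have $\phi(a,b)=L(ab)$ modulo $J$, for some linear map $L:\cala\to\cala$. An equivalence $1\pm\hbar^jL$ replaces $m_j$ by $m_j+\partial L$, after which $\phi$ vanishes on $J\times J$. For $a\in\cala$ and $b,e\in J$, the equations $\partial\phi(a,b,e)=\partial\phi(b,e,a)=0$ now give $\phi(a,be)=\phi(be,a)=0$. Since $J=J^2$, $m_j$ preserves $J$.

By induction we obtain a product on $\calo\rtimes\Gamma$, associative modulo $\hbar^k$. As $k\le4$, the associativity equations are affine in $m_2,m_3$, and their coefficients involve only the $\Gamma$-homogeneous maps $m_0,m_1$. So they remain true if we keep only the $u_{gh}$ component of each $m_j(fu_g,f'u_h)$. These components form the required family. $\Box$

\subsubsection{A relation in the plane}

Give $\R^2$ the coordinates $z=(q,p)$ and the area form $dq\wedge dp$. Cover the projective line by the interiors of two closed proper arcs, and let $\Sigma_1,\Sigma_2\subset\R^2$ be the corresponding closed double sectors. Let $\chi_1+\chi_2=1$ be a partition of unity subordinate to these interiors, viewed as functions of degree zero on $\R^2\setminus0$.

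Choose a hyperbolic $A_i\in SL(2,\R)$ with both eigenlines outside $\Sigma_i$. Replacing it by a power, we may assume that the sectors $A_i^n\Sigma_i$, $n\in\Z$, meet only at $0$. Matrices act on functions by $Af=f\circ A^{-1}$. We use two facts.

(a) {\em On homogeneous polynomials of any degree $k\ge1$, the map
\[
(e_1,e_2)\mapsto(1-A_1)e_1+(1-A_2)e_2
\]
is onto.} The representation is self-dual, so it suffices to show that $A_1$ and $A_2$ have no common invariant. An invariant of $A_i$ is a multiple of a power of the product of its two eigencoordinates, and the two matrices have different eigenlines.

(b) {\em If $f$ is smooth, flat at $0$ and supported in $\Sigma_i$, then $A_i^nf$ and all its derivatives tend to zero faster than any exponential as $n\to+\infty$, uniformly on compact sets.} Let $\rho>1$ be the spectral radius of $A_i$. The two eigencoordinates have comparable size on $\Sigma_i$. So if $z$ is bounded and $A_i^{-n}z\in\Sigma_i$, then $|A_i^{-n}z|=O(\rho^{-n})$. Each derivative costs a factor $O(\rho^n)$, and flatness gives the claim. The same holds with smooth parameters.

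\begin{lem}\label{lem:coinv}
Every smooth function on $\R^2\times\R^2$ vanishing on $\R^2\times0$ has the form $(1-A_1)f_1+(1-A_2)f_2$ with smooth $f_i$, where the $A_i$ act on the second factor.
\end{lem}
\pf By (a) and Borel's theorem with parameters, we may assume that the function $f$ is flat along $\R^2\times0$. Then $\chi_if$ is smooth and flat there, and by (b) we can take $f_i=\sum_{n\ge0}A_i^n(\chi_if)$. $\Box$

\medskip
We write $[a,b]=aba^{-1}b^{-1}$. The infinite product in the next proof is in the spirit of Sternberg \cite{St} and Mather \cite{Ma}.

\begin{lem}\label{lem:rel}
There are area preserving diffeomorphisms $a,b,d_1,d_2,\Psi_1,\Psi_2$ of $\R^2$ fixing $0$, and a number $\epsilon\neq0$, such that
\begin{equation}\label{eq:rel}
[a,b]\,[A_1,d_1]\,[A_2,d_2]\,[A_2,\Psi_2]\,[A_1,\Psi_1]=\id,
\end{equation}
the maps $d_i$ and $\Psi_i$ have the 2-jet of the identity at $0$, and near $0$
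\[
a(q,p)=(q,p+\epsilon q^2),\qquad b(q,p)=(q+\epsilon p^2,p).
\]
\end{lem}
\pf Cutting off cubic Hamiltonians gives compactly supported flows $a_\epsilon,b_\epsilon$ with these germs.

Let $N_k$ be the group of time-one maps of formal Hamiltonians of order at least $k\ge3$. The quotient $N_k/N_{k+1}$ is the space of homogeneous polynomials of degree $k$, and it is central in $N_3/N_{k+1}$. In particular the Taylor series of $[a_\epsilon,b_\epsilon]$ lies in $N_4$. Adding a term $e_i$ of degree $k$ to the Hamiltonian of $d_i\in N_4$ changes $[A_i,d_i]$ by $(A_i-1)e_i$ modulo $N_{k+1}$. By (a) and induction on $k$, we find $d_{i,\epsilon}\in N_4$ for which
\[
W_\epsilon=[a_\epsilon,b_\epsilon]\,[A_1,d_{1,\epsilon}]\,[A_2,d_{2,\epsilon}]
\]
is formally the identity. If we use fixed linear right inverses in (a), the coefficients of their Hamiltonians are polynomials in $\epsilon$ vanishing at $\epsilon=0$. By Borel's theorem, realize these Hamiltonians by functions which are smooth in $(\epsilon,z)$, supported in $|z|\le1$, and zero for $\epsilon=0$. Then $W_\epsilon$ is a compactly supported area preserving isotopy with $W_0=\id$, and $W_\epsilon-\id$ is flat at $0$.

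Let $H_\epsilon$ generate this isotopy, with $H_\epsilon(0)=0$. It is flat at $0$ and constant near infinity. So $\chi_1H_\epsilon$ is smooth, and its Hamiltonian vector field is bounded by a constant times $|z|$ for $|\epsilon|\le1$. It generates an isotopy $V_{1,\epsilon}$ supported in $\Sigma_1$, which turns directions by angles $O(\epsilon)$. The isotopy $V_{2,\epsilon}=V_{1,\epsilon}^{-1}W_\epsilon$ is generated by $(\chi_2H_\epsilon)\circ V_{1,\epsilon}$, so it is supported in $\Sigma_2$ for small $\epsilon$. Fix such an $\epsilon\ne0$. Then $W=V_1V_2$, where $V_i-\id$ is flat at $0$ and supported in $\Sigma_i$.

By (b), the series
\[
\Psi_i=\id+\sum_{n\ge0}A_i^n\circ(V_i-\id)\circ A_i^{-n}
\]
defines a smooth map, and $\Psi_i-\id$ is flat at $0$. It equals $A_i^nV_iA_i^{-n}$ on $A_i^n\Sigma_i$ for $n\ge0$, and the identity elsewhere. So it is bijective. Its Jacobian is $1$ on a dense set, hence everywhere. Finally $\Psi_i=V_iA_i\Psi_iA_i^{-1}$, so $V_i^{-1}=[A_i,\Psi_i]$. This gives (\ref{eq:rel}). $\Box$

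\subsubsection{The two actions}

\noindent{\bf Proof of Theorem \ref{thm:ex}.}

\medskip\noindent{\bf Step 1. The actions.}
Let $M=M_1\times M_2$, where $M_1=\R^2$ has coordinates $(x,y)$ and $M_2$ is the plane above. We identify $M_1$ with $M_1\times0$. Put
\[
r=\frac1{1+x^2y^2},\qquad \vartheta=\tfrac12(q\,dp-p\,dq),\qquad\omega=dx\wedge dy+d(r\vartheta).
\]
Then $\omega^2=2r\,dx\wedge dy\wedge dq\wedge dp$, so $\omega$ is symplectic. Define $Z$ by $\iota_Z(dx\wedge dy)=dr$. It is a function of $xy$ times $x\partial_x-y\partial_y$, so its flow $\varphi^t$ is complete and preserves $r$.

For an area preserving diffeomorphism $g$ of $M_2$ fixing $0$, define $h_g$ by $dh_g=g^*\vartheta-\vartheta$ and $h_g(0)=0$. Put
\[
\tilde g(x,y,z)=\big(\varphi^{h_g(z)}(x,y),\,g(z)\big).
\]
Since $h_{gg'}=h_g\circ g'+h_{g'}$, the map $g\mapsto\tilde g$ is a homomorphism. Moreover,
\[
\tilde g^*\omega=\omega+dh_g\wedge dr+dr\wedge dh_g=\omega.
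\]
The form $\vartheta$ is invariant under $SL(2,\R)$. Hence $\tilde A_i=\id\times A_i$, and $h_g=O(|z|^3)$ for every $g$. So along $M_1$, the map $\tilde g$ has the same 2-jet as $\id\times g$.

Relation (\ref{eq:rel}) now defines a symplectic action of $\Gamma_5$ which fixes $M_1$ pointwise. The map
\[
G(x,y,z)=(e^{xy}x,e^{-xy}y,z)
\]
preserves $dx\wedge dy$ and $r$, hence $\omega$. Appending the commutator $[G,\id]$ to the relation defines an action of $\Gamma_6$. Both actions fix the origin $o$ and preserve $M_1$.

\medskip\noindent{\bf Step 2. The class of $\kappa$.}
For a module $V$ over a surface group $\Gamma$, Poincar\'e duality gives a natural isomorphism
\[
H^2(\Gamma,V)\cong V\Big/\sum_g(1-g)V.
\]
It is computed by lifting the generators to the extension defined by a cocycle and evaluating the relator.

Take for $\nabla$ the standard connection on $\R^4$. The cocycle $\kappa$ is normalized and is defined on the whole group of symplectomorphisms, so the commutator $[G,\id]$ contributes nothing. Thus for both actions, $[\kappa]$ is represented by the same function $k\in C^\infty(M)$.

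Along $M_1$ we have $\omega=dx\wedge dy+r\,dq\wedge dp$. By the statement on 2-jets in Step 1, $\kappa|_{M_1}=r^{-1}\kappa^0$ on $\Gamma_5$, where $\kappa^0$ is the value at $0$ of the cocycle (\ref{eq:kappa}) for the action on $M_2$. This value depends only on 2-jets at $0$. The last four commutators in (\ref{eq:rel}) each contain an element with trivial 2-jet, so they contribute nothing. The 2-jets of $a$ and $b$ commute, so the first commutator contributes $k_0=\kappa^0_{a,b}-\kappa^0_{b,a}$. At $0$, the only nonzero components of $\theta_a$ and $\theta_b$ are $(\theta_a)^p_{qq}=(\theta_b)^q_{pp}=-2\epsilon$. Hence $k_0=-\epsilon^2\{q,p\}/3$, with the bracket of $M_2$, and
\begin{equation}\label{eq:k}
k|_{M_1}=k_0(1+x^2y^2),\qquad k_0\ne0.
\end{equation}
By Lemma \ref{lem:coinv}, $[\kappa]$ is represented by the function $k_0(1+x^2y^2)$ on all of $M$.

\medskip\noindent{\bf Step 3. The action of $\Gamma_5$.}
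Suppose that $\Pi_{\tau\kappa}$ is Poisson. By Lemmas \ref{lem:formal} and \ref{lem:obs}, $(\tau-1)d\kappa$ is a coboundary with values in formal 1-forms at $o$. Pull back to $M_1$, where $\Gamma_5$ acts trivially. By (\ref{eq:k}), we get $(\tau-1)k_0\,d(x^2y^2)=0$. So $\tau=1$.

\medskip\noindent{\bf Step 4. The action of $\Gamma_6$.}
For $\zeta=y\,dx-x\,dy$ we have
\[
G^*\zeta-\zeta=d(x^2y^2).
\]
By Step 2, $[d\kappa]=0$ in $H^2(\Gamma_6,\Omega^1(M))$. So $\Pi$ is Poisson, by Theorem \ref{thm:crit}.

Suppose that $\Pi$ extends modulo $\hbar^4$. By Lemmas \ref{lem:formal} and \ref{lem:obs}, there are formal $\beta,B$ at $o$ with $\delta\beta=d\kappa$ and $\delta B=d\beta$. Pull them back to $M_1$. There $B$ has top degree, so the formal Poincar\'e lemma gives $B=d\eta$, and then $\beta-\delta\eta=d\nu$. Hence $\kappa-\delta\nu$ takes values in the constants. The group acts on $M_1$ through the powers of $G$, so (\ref{eq:k}) gives
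\[
x^2y^2\in\C+(1-G^*)\,\C[[x,y]].
\]
But $G^*(x^iy^j)=e^{(i-j)xy}x^iy^j$. Thus $G^*$ preserves the weight $i-j$ and fixes the monomials of weight zero. The coefficient of $x^2y^2$ therefore vanishes on the right hand side, a contradiction. $\Box$

\end{document}
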